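\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{openproblem}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact distortion of group-strategyproof metric matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In metric matching, $n$ agents rank $n$ items by distance, and a mechanism that sees only the rankings must choose a perfect matching of small total length. Its \emph{distortion} is its worst-case approximation ratio. Deterministic mechanisms can have sublinear distortion when incentives are ignored, while the truthful Serial Dictatorship mechanism has distortion $2^n-1$. How much of this gap is forced by incentives? Earlier exponential lower bounds assume either a sequential structure, as in Deferred Acceptance with fixed priorities, or Pareto optimality.

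We give a tight lower bound whose only hypothesis on a deterministic mechanism is an incentive constraint. If no coalition can misreport so that all of its members strictly gain, then the distortion is at least $2^n-1$. Serial Dictatorship is therefore exactly optimal among deterministic \emph{weakly group-strategyproof} mechanisms, a class that contains Deferred Acceptance, Top Trading Cycles, and every obviously strategyproof mechanism. The bound holds on the line, even if item locations are public and agents report their locations. More generally, any deterministic mechanism with distortion $D<2^n-1$ can be manipulated by a coalition of at most $\log_2(D+1)+1$ agents.

These results follow from a fixed point theorem for group-strategyproof mechanisms, which we prove through a connection with unique sink orientations of cubes. The same theorem shows that, under resource augmentation, Serial Dictatorship remains optimal among the non-wasteful mechanisms in this class.
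\end{abstract}

\section{Introduction}

A mechanism that assigns students to schools or tenants to houses usually asks for rankings, although the quality of its assignment depends on the costs behind them. The \emph{metric distortion} framework measures what is lost this way. Agents and items are points of a metric space, each agent ranks the items by distance, and the total length of the chosen matching is compared with that of the best matching.

Caragiannis et al.\ \cite{CFRF+16} began the study of this problem with two truthful mechanisms. In Serial Dictatorship (SD), the agents take turns in a fixed order, each choosing their favorite remaining item. Its distortion is $2^n-1$, and choosing the order at random brings this down to at most $n$. Anari, Charikar, and Ramakrishnan \cite{ACR23} showed that determinism alone is not the obstacle, by giving a deterministic mechanism with distortion $O(n^2)$. The results of \cite{CHHHR26,HO26} improve this to $\widetilde O(n^{\log_4 3})$. These deterministic guarantees come without incentive properties, which leaves the following question.

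\begin{question}[\cite{ACR23}; see also {\cite[Open problem 2]{AFRSV21}}]\label{q:main}
Do incentive constraints force a deterministic matching mechanism to have distortion as large as that of Serial Dictatorship?
\end{question}

Two partial answers appear in the literature. The bound $2^n-1$ was proved in \cite{ACR23} for \emph{serializable} mechanisms, which imitate SD on a certain family of inputs and include Deferred Acceptance with fixed priorities. Recently, Charikar, Haqi, Hastings, Huang, and Ramakrishnan \cite{CHHHR26} proved it for truthful mechanisms that are Pareto optimal. Each result restricts the matchings that a mechanism may choose, in addition to its incentives. This matters because the bad outcome of SD is itself Pareto optimal. One could hope to avoid it by accepting some inefficiency, for example by withholding items or adapting priorities to the reports. From truthfulness alone, the lower bound obtained in \cite{CHHHR26} is $2^{\Omega(\sqrt{\log n})}$.

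We answer Question~\ref{q:main} exactly for the standard coalitional form of truthfulness. A mechanism is \emph{weakly group-strategyproof} if no set of agents can misreport in a way that makes each of them strictly better off. We omit the word ``weakly'' from now on. This requirement is stronger than truthfulness for individual agents, and we do not settle the question under that weaker requirement (see Section~\ref{sec:discussion}). It is, however, satisfied by all of the classical deterministic truthful mechanisms for this problem.

\subsection{Our contributions and technical overview}

\paragraph{A tight distortion bound.}
Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:lb}, is that every deterministic group-strategyproof mechanism has distortion at least $2^n-1$. Since SD is group-strategyproof, this is the exact optimum for every $n$. We make no assumption about efficiency, symmetry, or how the mechanism is implemented. We do not even need the mechanism to be ordinal.

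The theorem applies to Deferred Acceptance \cite{DF81}, to Top Trading Cycles and its generalizations \cite{Bir84,Pap00,PU17}, and to all deterministic obviously strategyproof mechanisms \cite{Li17}, efficient or not. It also applies to adaptive hybrids. For instance, some agents may choose in turn from restricted menus, after which their full reports determine the priorities used to run Deferred Acceptance on the others.

\paragraph{Small coalitions.}
Theorem~\ref{thm:small} is a version of this result for arbitrary deterministic mechanisms. If the distortion is below $2^k-1$, then \emph{every} set of $k$ agents contains a coalition that can manipulate. In particular, every deterministic mechanism with polynomial distortion is vulnerable to coalitions of size $O(\log n)$.

\paragraph{A fixed point theorem.}
The hard instance is the familiar one on the line. There are $n$ types of agents, and type $i$ wants the item $b_i$ as soon as $b_1,\dots,b_{i-1}$ are unavailable. The cost is exponential if each type $i$ receives $b_i$. Against a sequential mechanism, an adversary can arrange this by choosing each agent's type after seeing which items that agent is offered. In a general mechanism, an agent's options may depend on the reports of all the others, so these choices become circular.

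We treat the circularity as a fixed point problem. We let the agents have arbitrary types, with repetitions allowed, and look for a profile at which every agent of type $i$ receives $b_i$. Since no item is assigned twice, each type occurs exactly once in such a profile, so it is automatically the hard instance. In Section~\ref{sec:fixed} we prove that every group-strategyproof mechanism has \emph{exactly one} such profile.

The proof has a local part and a global part. Locally, suppose that each agent is confined to two consecutive types $i$ and $i+1$, and record whether the agent receives one of $b_1,\dots,b_i$. Both types regard this as a success. Group-strategyproofness forbids a joint change of reports that turns every deviator's failure into a success. It seems to permit a joint change that helps some deviators and hurts all the others. The key step, in Section~\ref{sec:cube}, shows that this is impossible too: in a minimal example \emph{every} pattern of successes occurs, and the all-failure pattern lies opposite the all-success pattern. Globally, the profiles form a grid made of these local cubes, and an alternating sum over the cubes counts the fixed points.

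\paragraph{Resource augmentation.}
The fixed point theorem uses no feasibility constraint, so it also applies when items have capacities. Caragiannis et al.\ \cite{CFRF+16} determined the approximation ratio of SD when it may use $\gamma$ times the capacity available to the optimum. In Section~\ref{sec:aug} we show that no deterministic, non-wasteful, group-strategyproof mechanism improves on their bounds, for any integer $\gamma\ge2$.

\subsection{Related work}

The exponential instance on the line goes back to the analysis of the greedy algorithm for online matching \cite{KP93,KMV94}. It is also the instance used in \cite{CFRF+16,ACR23,CHHHR26}. The closest result to ours is the theorem of \cite{CHHHR26} on Pareto optimal mechanisms. Their proof likewise finds a bad labeling of the agents in this instance, by symmetrizing the mechanism and tracking assignment probabilities with the help of Pareto optimality. Their theorem needs only individual truthfulness, while ours needs no efficiency.

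A stronger notion of group-strategyproofness also forbids deviations in which some members gain and the rest are indifferent. Pareto optimal mechanisms with this property have been characterized \cite{Pap00,PU17}, and randomizing the agents' roles in any of them yields Random Serial Dictatorship \cite{Bad20}. The stronger notion excludes Deferred Acceptance with general priorities. The weak notion, which we use, is studied in \cite{BBM16}. Our proof does not rely on a characterization of either class.

Several of our tools come from elsewhere. The conclusion of Lemma~\ref{lem:cube} is equivalent to the Szab\'o--Welzl condition for a unique sink orientation \cite{SW01}. The fact that a minimal violation of this condition is self-dual, which is Step~1 of our proof, is known for pseudo unique sink orientations \cite{BG17} and for Boolean networks \cite{Ric15}. We reprove it and then use it to produce a manipulating coalition. Counting faces by assigning each one to a distinguished vertex is a classical technique; see \cite{Ban67,Kal88}.

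\section{Preliminaries}\label{sec:prelims}

\paragraph{Matchings and distortion.}
Let $A$ be a set of $n$ agents and let $B=\{b_1,\dots,b_n\}$ be a set of items, all located in a metric space with distance $d$. Locations may coincide. A matching is a bijection $M\colon A\to B$, with $\cost(M)=\sum_{a\in A}d(a,M(a))$. We write $\OPT$ for the minimum cost of a matching. The \emph{distortion} of a mechanism is the supremum of $\cost(M)/\OPT$ over all instances with $n$ agents, where $M$ is its output on truthful reports. We write $[k]=\{1,\dots,k\}$.

\paragraph{Mechanisms.}
All mechanisms in our results are deterministic. An \emph{ordinal mechanism} receives a ranking of the items from each agent. A \emph{location mechanism} knows the positions of the items on the real line and receives a position from each agent. Our lower bounds hold for both. Indeed, we only use instances on the line in which no agent is equidistant from two items, so each position determines a strict ranking. For an ordinal mechanism, ``reporting a position'' means reporting this ranking.

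\paragraph{Incentives.}
A nonempty set $S\subseteq A$ \emph{can manipulate} a mechanism if there are two report profiles $x$ and $y$, equal outside $S$, with the following property. Every $a\in S$ strictly prefers the item received at $y$ to the item received at $x$, according to the preference $x_a$. A mechanism is \emph{truthful} if no single agent can manipulate it, and \emph{group-strategyproof} if no set can.

SD is group-strategyproof, because the earliest member of a coalition already receives their favorite among the items left by nonmembers. The only outside result that we need, and only to conclude that our bounds are tight, is the analysis of SD in \cite{CFRF+16}. It shows that SD has distortion at most $2^n-1$. The corresponding bounds under resource augmentation are stated in Section~\ref{sec:aug}.

\section{Coalitions and loops of influence}\label{sec:cube}

We begin with a statement about Boolean functions. Let $S$ be a finite set and let $g\colon\{0,1\}^S\to\{0,1\}^S$. Think of $u_a$ as selecting one of two reports for agent $a$, and of $g_a(u)=1$ as saying that $a$ receives a good outcome. We write $\Delta(u,v)=\{a:u_a\ne v_a\}$, use $\oplus$ for coordinatewise addition modulo $2$, and let $\overline u$ be the complement of $u$. The points $u$ and $\overline u$ are \emph{antipodal}.

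\begin{definition}
A pair $(u,v)$ of distinct points of $\{0,1\}^S$ is a \emph{loop} if $g_a(u)\ne g_a(v)$ for every $a\in\Delta(u,v)$. It is a \emph{joint gain} if $g_a(u)=0$ and $g_a(v)=1$ for every $a\in\Delta(u,v)$.
\end{definition}

A joint gain is a very special loop. Nevertheless, excluding joint gains excludes all loops.

\begin{lemma}\label{lem:cube}
If $g$ has no joint gain, then $g$ has no loop. Consequently, there is exactly one $u$ with $g(u)=u$.
\end{lemma}

\begin{proof}
Define $s(u)=u\oplus g(u)$. For distinct $u$ and $v$, the definitions give
\begin{equation}\label{eq:loop}
(u,v)\text{ is a loop}\quad\Longleftrightarrow\quad s_a(u)=s_a(v)\text{ for all }a\in\Delta(u,v).
\end{equation}
If there is no loop, then $s$ is injective and hence bijective. It then takes the all-zero value exactly once, which gives the second assertion.

Suppose that there is a loop, and choose one with as few differing coordinates as possible. Freeze the coordinates on which its two points agree, and discard the corresponding components of $g$. A loop or joint gain of this restricted function is also one of the original function. We may therefore assume that $S\neq\emptyset$, that $g$ has a loop, and that
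\begin{equation}\label{eq:minimal}
\text{every loop of $g$ is an antipodal pair.}
\end{equation}
We will find a joint gain in three steps.

\medskip
\noindent\emph{Step 1: $g(\overline u)=\overline{g(u)}$ for every $u$.}
Fix $a\in S$ and $c\in\{0,1\}$. Consider the map from the facet $\{u:u_a=c\}$ to $\{0,1\}^{S\setminus\{a\}}$ that sends $u$ to $s(u)$ with coordinate $a$ deleted. Two distinct points with the same image would form a loop by \eqref{eq:loop}. They agree in coordinate $a$, so this would contradict \eqref{eq:minimal}. The map is thus injective, and hence bijective.

Let $m(t)=|s^{-1}(t)|$, and let $e_a$ be the $a$-th unit vector. We have just shown that each of the two facets in direction $a$ contains exactly one point whose image under $s$ is $t$ or $t\oplus e_a$. Therefore
\begin{equation}\label{eq:two}
m(t)+m(t\oplus e_a)=2\qquad\text{for all $t\in\{0,1\}^S$ and $a\in S$.}
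\end{equation}
By \eqref{eq:loop}, the two points of an antipodal loop have the same image under $s$. So $m(t)=2$ for some $t$. Since the cube is connected, \eqref{eq:two} now implies that $m(t)\in\{0,2\}$ for every $t$.

It follows that for every $u$ there is a point $v\neq u$ with $s(v)=s(u)$. This pair is a loop, so $v=\overline u$. The equality $s(\overline u)=s(u)$ says precisely that $g(\overline u)=\overline{g(u)}$.

\medskip
\noindent\emph{Step 2: $g$ is injective.}
Suppose that $g(u)=g(v)$. By Step~1, $g(\overline v)=\overline{g(u)}$. Thus $g(u)$ and $g(\overline v)$ differ in every coordinate. In particular $u\neq\overline v$, and $(u,\overline v)$ is a loop. By \eqref{eq:minimal} we have $\overline v=\overline u$, and so $v=u$.

\medskip
\noindent\emph{Step 3: $g$ has a joint gain.}
By Step~2, $g$ is a bijection, so some $u$ has $g(u)=(0,\dots,0)$. By Step~1, $g(\overline u)=(1,\dots,1)$. Hence $(u,\overline u)$ is a joint gain, contrary to the hypothesis.
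\end{proof}

\section{A fixed point theorem for nested preferences}\label{sec:fixed}

In this section the outcomes need not form a matching. Let $N$ be a finite set of agents. Let $O$ be a set of possible outcomes for an individual agent, partitioned into \emph{layers} $O_1,\dots,O_k$.

\begin{definition}\label{def:staircase}
Preferences $\tau_1,\dots,\tau_k$ over $O$ form a \emph{staircase} if, for every $i<k$, both $\tau_i$ and $\tau_{i+1}$ strictly prefer each outcome in $O_1\cup\dots\cup O_i$ to each outcome in $O_{i+1}\cup\dots\cup O_k$.
\end{definition}

An agent with preference $\tau_i$ has \emph{type} $i$, and a profile of types is a point $x\in[k]^N$. A \emph{rule} is any function $f\colon[k]^N\to O^N$. A \emph{one-step manipulation} of $f$ is a pair of distinct profiles $x,y$ such that $|x_a-y_a|\le1$ for all $a$, and every agent $a$ with $x_a\neq y_a$ strictly prefers $f_a(y)$ to $f_a(x)$ according to $\tau_{x_a}$. A group-strategyproof mechanism, restricted to these types, has no such manipulation.

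\begin{theorem}\label{thm:fixed}
Suppose that $\tau_1,\dots,\tau_k$ form a staircase and that the rule $f$ has no one-step manipulation. Then there is exactly one profile $x\in[k]^N$ such that
\[
f_a(x)\in O_{x_a}\qquad\text{for every }a\in N.
\]
\end{theorem}

\begin{proof}
Let $\ell_a(x)\in[k]$ be the index of the layer containing $f_a(x)$, and let
\[
W(x)=\{a\in N:\ell_a(x)\neq x_a\}.
\]
We must show that exactly one profile has $W(x)=\emptyset$.

A \emph{cell} is a product $C=\prod_{a\in N}C_a$, where each $C_a$ is either a singleton in $[k]$ or a pair $\{i_a,i_a+1\}\subseteq[k]$. Let $S(C)$ be the set of agents for which $C_a$ is a pair. Call $x\in C$ a \emph{source} of $C$ if every $a\in S(C)$ satisfies
\[
\bigl(x_a=i_a\ \text{ and }\ \ell_a(x)>i_a\bigr)
\qquad\text{or}\qquad
\bigl(x_a=i_a+1\ \text{ and }\ \ell_a(x)\le i_a\bigr).
\]
In words, switching $a$ to the other type in $C_a$ is a step from $x_a$ toward $\ell_a(x)$. We will evaluate the sum
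\[
Z=\sum_{C}\ \sum_{x\text{ a source of }C}(-1)^{|S(C)|}
\]
in two ways.

\medskip
\noindent\emph{Counting by cells.}
We claim that every cell $C$ has exactly one source. This is immediate if $S(C)=\emptyset$. Otherwise, identify $x\in C$ with $u\in\{0,1\}^{S(C)}$ by setting $u_a=x_a-i_a$. For $a\in S(C)$, define
\[
g_a(u)=\begin{cases}1&\text{if }\ell_a(x)\le i_a,\\0&\text{otherwise.}\end{cases}
\]
Both types available to $a$ in this cell strictly prefer the first $i_a$ layers to the remaining layers. A joint gain of $g$ would therefore be a one-step manipulation of $f$. By Lemma~\ref{lem:cube}, exactly one $u$ satisfies $g(u)=u$. This equation is the condition for the corresponding $x$ to be a source, which proves the claim.

Each factor $C_a$ is one of $k$ singletons or one of $k-1$ pairs. Hence
\[
Z=\sum_C(-1)^{|S(C)|}=\bigl(k-(k-1)\bigr)^{|N|}=1.
\]

\medskip
\noindent\emph{Counting by profiles.}
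Fix $x$, and consider the cells of which it is a source. For $a\notin W(x)$, the factor $C_a$ must be $\{x_a\}$. For $a\in W(x)$ there are exactly two choices. One is $\{x_a\}$, and the other consists of $x_a$ and its neighbor in the direction of $\ell_a(x)$. This neighbor lies in $[k]$ because $\ell_a(x)$ does. So $C\mapsto S(C)$ is a bijection between these cells and the subsets of $W(x)$, and the contribution of $x$ to $Z$ is
\[
\sum_{S\subseteq W(x)}(-1)^{|S|}=\begin{cases}1&\text{if }W(x)=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
Thus $Z$ is the number of profiles with $W(x)=\emptyset$. Since $Z=1$, the theorem follows.
\end{proof}

\section{Distortion lower bound}\label{sec:lb}

All of our lower bounds use the same configuration on the line. For an integer $k\ge1$ and $0<\eps<1$, place the item $b_i$ at $2^i$ for $1\le i<k$, and place $b_k$ at $-\eps$. For $i\in[k]$, an agent of type $i$ is located at $p_i=2^{i-1}$. The distances from $p_i$ satisfy
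\begin{equation}\label{eq:distances}
\begin{aligned}
d(p_i,b_j)&=2^{i-1}-2^j &&\text{for } j<i,\\
d(p_i,b_i)&=2^{i-1} &&\text{if } i<k,\\
d(p_i,b_k)&=2^{i-1}+\eps,\\
d(p_i,b_j)&=2^j-2^{i-1}\ge 3\cdot2^{i-1} &&\text{for } i<j<k.
\end{aligned}
\end{equation}
Fix $i<k$. Then $b_1,\dots,b_i$ are exactly the items at distance at most $2^{i-1}$ from $p_i$. They are also exactly the items at distance less than $2^i$ from $p_{i+1}$. The $k$ types therefore form a staircase with layers $O_i=\{b_i\}$.

\begin{theorem}\label{thm:main}
Every deterministic group-strategyproof mechanism has distortion at least $2^n-1$. This holds for ordinal mechanisms and for location mechanisms on the line.
\end{theorem}

\begin{proof}
Use the configuration above with $k=n$, and let $f(x)$ be the output of the mechanism when each agent $a$ reports $p_{x_a}$. Theorem~\ref{thm:fixed} gives a profile $x$ at which every agent $a$ receives $b_{x_a}$. Since the output is a bijection, there is exactly one agent of each type.

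Let these be the agents' true locations. By \eqref{eq:distances}, the mechanism pays
\[
\sum_{i=1}^{n-1}2^{i-1}+\bigl(2^{n-1}+\eps\bigr)=2^n-1+\eps.
\]
On the other hand, for each $i\ge2$ the agent of type $i$ is located at $b_{i-1}$. Matching these pairs, and giving $b_n$ to the agent of type $1$, costs $1+\eps$. The distortion is therefore at least $(2^n-1+\eps)/(1+\eps)$ for every $\eps\in(0,1)$. Letting $\eps\to0$ completes the proof.
\end{proof}

The uniqueness in Theorem~\ref{thm:fixed} says a little more. Among the $n!$ ways to place the agents at $p_1,\dots,p_n$, exactly one produces this matching, whichever group-strategyproof mechanism is used. The same instance also gives a lower bound of $2^{n-1}$ when the objective is the largest distance of any agent.

\subsection{Small coalitions}

To rule out distortion below $2^k-1$, it is enough to vary the reports of $k$ agents.

\begin{theorem}\label{thm:small}
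Let $k\le n$. If a deterministic mechanism has distortion $D<2^k-1$, then every set of $k$ agents contains a coalition that can manipulate it. In particular, if $D<2^n-1$, then some coalition of at most $\lfloor\log_2(D+1)\rfloor+1$ agents can manipulate it.
\end{theorem}

\begin{proof}
Suppose that $N$ is a set of $k$ agents, no subset of which can manipulate. Choose $\eps\in(0,1)$ with $(2^k-1+\eps)/(1+\eps)>D$, and place $b_1,\dots,b_k$ as above. Let $L=k\,4^k$, and place $b_j$ at $3^jL$ for $k<j\le n$. Put one agent from $A\setminus N$ at each of these $n-k$ remote items, and fix those agents' reports to be truthful.

Every remote item is at distance more than $L$ from each of $p_1,\dots,p_k$. Hence the $k$ types still form a staircase, with layers
\[
O_i=\{b_i\}\quad(i<k),\qquad O_k=\{b_k,b_{k+1},\dots,b_n\}.
\]
Apply Theorem~\ref{thm:fixed} to the items that the mechanism gives to $N$, as a function of the types in $N$. We obtain a profile $x$ at which each $a\in N$ receives an item of $O_{x_a}$. Take this profile to be the true one.

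If some agent in $N$ receives a remote item, then the cost is at least $L$. Each of $p_1,\dots,p_k$ is within distance $2^k$ of each of $b_1,\dots,b_k$, and the agents outside $N$ can be matched at no cost. So $\OPT\le k\,2^k$, and the ratio is at least $2^k>D$.

Otherwise, the agents in $N$ receive exactly $b_1,\dots,b_k$, and the one receiving $b_i$ has type $i$. As in the proof of Theorem~\ref{thm:main}, the cost is at least $2^k-1+\eps$ and $\OPT\le1+\eps$. The ratio again exceeds $D$, so both cases are impossible.

For the final assertion, take $k=\lfloor\log_2(D+1)\rfloor+1$, which is at most $n$.
\end{proof}

\section{Resource augmentation}\label{sec:aug}

We now turn to the model of \cite{CFRF+16} in which each item $b$ has a positive integer capacity $c_b$, with $\sum_b c_b\ge n$. For an integer $\gamma\ge2$, the mechanism may assign up to $\gamma c_b$ agents to $b$. Its cost is compared with the best assignment that respects the original capacities. Caragiannis et al.\ proved that the approximation ratio of SD is at most $\log_2(n+1)$ when $\gamma=2$, and at most $\gamma/(\gamma-2)$ when $\gamma\ge3$. They also showed that these bounds are tight for SD.

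A mechanism is \emph{non-wasteful} if no agent strictly prefers, to their own assignment, an item whose augmented capacity is not exhausted. SD is non-wasteful. With this assumption, Theorem~\ref{thm:fixed} extends the lower bound construction for SD to every group-strategyproof mechanism.

\begin{theorem}\label{thm:aug}
Let $\gamma\ge2$ and $k\ge1$ be integers, and let $n=1+\gamma+\dots+\gamma^{k-1}$. With augmentation factor $\gamma$, every deterministic, non-wasteful, group-strategyproof mechanism for $n$ agents has approximation ratio at least
\[
\sum_{j=0}^{k-1}\left(\frac2\gamma\right)^{j}.
\]
This equals $\log_2(n+1)$ when $\gamma=2$, and it tends to $\gamma/(\gamma-2)$ as $k\to\infty$ when $\gamma\ge3$.
\end{theorem}

\begin{proof}
Use the $k$ items and $k$ types of Section~\ref{sec:lb}. Give $b_i$ capacity $\gamma^{k-1-i}$ for $i<k$, and give $b_k$ capacity $\gamma^{k-1}$. These capacities sum to $n$. Theorem~\ref{thm:fixed}, applied to all $n$ agents, gives a profile at which every agent of type $i$ receives $b_i$.

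The augmented capacities of $b_1,\dots,b_{k-1}$ sum to $n-1$, so some agent receives $b_k$ and has type $k$. This agent prefers every other item to $b_k$. By non-wastefulness, all of $b_1,\dots,b_{k-1}$ are full. Consequently, there are exactly $\gamma^{k-i}$ agents of type $i$ for each $i\in[k]$, and the mechanism pays at least $\sum_{i=1}^k\gamma^{k-i}2^{i-1}$.

Within the original capacities, the agents of each type $i\ge2$ fit at $b_{i-1}$, where they pay nothing, and the agents of type $1$ fit at $b_k$. Hence $\OPT\le\gamma^{k-1}(1+\eps)$. Dividing and letting $\eps\to0$ gives the bound.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} determines the optimal distortion of deterministic group-strategyproof mechanisms. Together with \cite{CHHHR26}, it shows that a deterministic truthful mechanism can improve on SD only if it both violates Pareto optimality and lets some coalition strictly gain. We have not determined how large an improvement is possible at that price.

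\begin{openproblem}
Does every deterministic truthful mechanism have distortion $2^{\Omega(n)}$?
\end{openproblem}

Our argument cannot answer this as it stands, because Theorem~\ref{thm:fixed} is false under individual truthfulness. For example, take $n=k=4$ and the following rule. Agents $a_1,a_2$ receive $b_1,b_2$ respectively if $a_3$ reports type $3$, and $b_2,b_1$ otherwise. Agents $a_3,a_4$ receive $b_4,b_3$ respectively if $a_1$ reports type $1$, and $b_3,b_4$ otherwise. No agent's report affects their own item, so the rule is truthful.

At a fixed point of this rule, $a_1$ would have type $1$ or $2$. Type $1$ requires $a_3$ to have type $3$, but then $a_3$ receives $b_4$. Type $2$ requires $a_3$ not to have type $3$, but then $a_3$ receives $b_3$. So there is no fixed point. This rule has unbounded distortion however it is extended to other reports, since $a_1$ never receives $b_3$ while the other agents keep to these types. A general lower bound would have to use the distortion guarantee itself to limit this kind of mutual influence.

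A smaller step would be to bound the size of the coalitions. Theorem~\ref{thm:small} gives a superpolynomial lower bound for mechanisms that resist all coalitions of size at most $k$, whenever $k=\omega(\log n)$. It says little when $k$ is constant.

\begin{openproblem}
Is exponential distortion unavoidable for deterministic mechanisms that cannot be manipulated by one or two agents?
\end{openproblem}

\begin{thebibliography}{CHHHR26}

\bibitem[ACR23]{ACR23}
N.~Anari, M.~Charikar, and P.~Ramakrishnan.
Distortion in metric matching with ordinal preferences.
In \emph{EC}, 2023. arXiv:2305.12119.

\bibitem[AFRSV21]{AFRSV21}
E.~Anshelevich, A.~Filos-Ratsikas, N.~Shah, and A.~A.~Voudouris.
Distortion in social choice problems: The first 15 years and beyond.
In \emph{IJCAI}, 2021.

\bibitem[Bad20]{Bad20}
S.~Bade.
Random serial dictatorship: The one and only.
\emph{Mathematics of Operations Research}, 45(1), 2020.

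\bibitem[Ban67]{Ban67}
T.~Banchoff.
Critical points and curvature for embedded polyhedra.
\emph{Journal of Differential Geometry}, 1, 1967.

\bibitem[BBM16]{BBM16}
S.~Barber\`a, D.~Berga, and B.~Moreno.
Group strategy-proofness in private good economies.
\emph{American Economic Review}, 106(4), 2016.

\bibitem[BG17]{BG17}
V.~Bosshard and B.~G\"artner.
Pseudo unique sink orientations.
arXiv preprint, 2017.

\bibitem[Bir84]{Bir84}
C.~G.~Bird.
Group incentive compatibility in a market with indivisible goods.
\emph{Economics Letters}, 14(4), 1984.

\bibitem[CFRF+16]{CFRF+16}
I.~Caragiannis, A.~Filos-Ratsikas, S.~K.~S.~Frederiksen, K.~A.~Hansen, and Z.~Tan.
Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship.
In \emph{WINE}, 2016. arXiv:1602.08023.

\bibitem[CHHHR26]{CHHHR26}
M.~Charikar, A.~Haqi, J.~Hastings, Y.~Huang, and P.~Ramakrishnan.
Sublinear metric distortion for matching.
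arXiv:2611.05777, 2026.

\bibitem[DF81]{DF81}
L.~E.~Dubins and D.~A.~Freedman.
Machiavelli and the Gale--Shapley algorithm.
\emph{American Mathematical Monthly}, 88(7), 1981.

\bibitem[HO26]{HO26}
A.~Haqi and S.~Oveis Gharan.
On thin perfect matchings up to polylogarithmic factors.
arXiv:2606.01330, 2026.

\bibitem[Kal88]{Kal88}
G.~Kalai.
A simple way to tell a simple polytope from its graph.
\emph{Journal of Combinatorial Theory, Series A}, 49(2), 1988.

\bibitem[KMV94]{KMV94}
S.~Khuller, S.~G.~Mitchell, and V.~V.~Vazirani.
On-line algorithms for weighted bipartite matching and stable marriages.
\emph{Theoretical Computer Science}, 127(2), 1994.

\bibitem[KP93]{KP93}
B.~Kalyanasundaram and K.~Pruhs.
Online weighted matching.
\emph{Journal of Algorithms}, 14(3), 1993.

\bibitem[Li17]{Li17}
S.~Li.
Obviously strategy-proof mechanisms.
\emph{American Economic Review}, 107(11), 2017.

\bibitem[P\'ap00]{Pap00}
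S.~P\'apai.
Strategyproof assignment by hierarchical exchange.
\emph{Econometrica}, 68(6), 2000.

\bibitem[P\"U17]{PU17}
M.~Pycia and M.~U.~\"Unver.
Incentive compatible allocation and exchange of discrete resources.
\emph{Theoretical Economics}, 12(1), 2017.

\bibitem[Ric15]{Ric15}
A.~Richard.
Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks.
\emph{Theoretical Computer Science}, 583, 2015.

\bibitem[SW01]{SW01}
T.~Szab\'o and E.~Welzl.
Unique sink orientations of cubes.
In \emph{FOCS}, 2001.

\end{thebibliography}

\end{document}
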